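\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\VN}{\operatorname{VN}}
\newcommand{\AP}{\mathcal{AP}}
\newcommand{\WAP}{\mathcal{WAP}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\cU}{\mathcal{U}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\title{Products of weakly almost periodic functionals \\ on Fourier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a locally compact group. We show that the space $\WAP(\hat G)$ of weakly almost periodic functionals on the Fourier algebra $A(G)$ is in general not a $C^*$-subalgebra of $\VN(G)$: its compactly supported elements form an algebra if and only if $G$ has an open abelian subgroup. If $G$ is second countable and $\VN(G)$ is injective, then $\WAP(\hat G)$ is a $C^*$-algebra precisely when $G$ is amenable and has such a subgroup. For connected $G$, the almost periodic functionals form a $C^*$-algebra precisely when $G$ is solvable. We also extend Runde's factorization theorem for products in $M\bar\otimes N$ to arbitrary von Neumann algebras and arbitrary operator spaces.
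\end{abstract}

{\small\noindent\textit{Keywords}: factorization; Fourier algebra; Haagerup tensor product; properly outer automorphism; weakly almost periodic functional.

\noindent\textit{Mathematics Subject Classification}: Primary 43A60; Secondary 22D25, 43A30, 46L10, 47L25.}

\section*{Introduction}

If $G$ is a locally compact abelian group, then the almost periodic and the weakly almost periodic functions on its dual group form $C^*$-algebras. Both spaces make sense for non-abelian $G$ as well. The group von Neumann algebra $\VN(G)$ is a module over its predual, the Fourier algebra $A(G)$ (\cite{Eym}), and $\AP(\hat G)$ and $\WAP(\hat G)$ consist of those $T\in\VN(G)$ for which $u\mapsto u\cdot T$ is compact or weakly compact, respectively. These operator systems go back to \cite{DR} and \cite{Gra}, and it is an old problem whether they are algebras. Z.~Hu showed that they are if $G$ is amenable and has an open abelian subgroup (\cite{Hu}).

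The same problem can be posed for the predual of any Hopf--von Neumann algebra $(M,\Gamma)$. M.~Daws solved it affirmatively for abelian $M$ (\cite{Daw1}), and V.~Runde for subhomogeneous $M$ (\cite{Run}). Runde's tool is a factorization theorem. Suppose that $M$ and $N$ are injective, that the maps from $M_*$ to $N$ given by $\bx,\by\in M\bar\otimes N$ factor through operator spaces $X$ and $Y$, and that $X\otimes^hY$ is reflexive. Then the map given by $\bx\by$ factors through $X\otimes^hY$.

Later, Daws found $\bx\in\mathcal B(\ell^2)\bar\otimes\mathcal B(\ell^2)$ such that $\bx$ gives a weakly compact map while $\bx^*\bx$ does not (\cite[Section 3]{Daw2}). That paper and the recent \cite{FKE} single out $C^*$-subalgebras of $\WAP(M_*)$, and \cite{FKE} shows that the subalgebra defined there can be proper. As far as we know, no group was known for which $\AP(\hat G)$ or $\WAP(\hat G)$ fails to be an algebra.

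In this paper, we first free the factorization theorem from both of its hypotheses (Theorem \ref{factor}). We then turn to the problem it was designed for and prove the following.
\begin{itemize}
\item Whenever $G$ has no open abelian subgroup, there is a compactly supported $T\in\WAP(\hat G)$ with $T^*T\notin\WAP(\hat G)$ (Theorem \ref{main}). Thus the converse of Hu's theorem holds for amenable groups.
\item Suppose that $G$ is amenable, or contains the free group $\mathbb F_2$ as a closed subgroup, or is second countable with $\VN(G)$ injective. Then $\WAP(\hat G)$ is a $C^*$-algebra if and only if $G$ is amenable and has an open abelian subgroup (Corollary \ref{class}).
\item For connected $G$, the space $\AP(\hat G)$ is a $C^*$-algebra if and only if $G$ is solvable (Corollary \ref{conn}).
\end{itemize}
Our operators share one feature with Daws' example: the range of $T$ is chosen so that $T$ is well behaved, and $T^*T$ forgets this choice. Some non-amenable groups without free subgroups remain undecided. We explain at the end why they lead to the open problem of Arens regularity of $A(G)$.

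\section{A factorization result for arbitrary von Neumann algebras}

For von Neumann algebras $M$ and $N$ and $\bx\in M\bar\otimes N$, let $\mathcal T\bx\colon M_*\to N$ be the completely bounded map $f\mapsto(f\otimes\id)(\bx)$.

We use the following facts on the extended Haagerup tensor product (\cite[Section 5]{ER}). The elements of $E\otimes^{eh}F$ are the sums $\sum_ka_k\otimes b_k$ with $(a_k)$ a bounded row and $(b_k)$ a bounded column, and they are determined by their values on $E^*\otimes F^*$. The tensor product of two completely bounded maps is completely bounded and acts on such sums termwise. Multiplication in $M$ has a completely contractive preadjoint $\Delta\colon M_*\to M_*\otimes^{eh}M_*$. Finally, the weak$^*$ convergent sums $m(\sum_ka_k\otimes b_k)=\sum_ka_kb_k$ define a complete contraction $m\colon N\otimes^{eh}N\to N$.

\begin{theorem}\label{factor}
Let $M$ and $N$ be von Neumann algebras, and let $\bx,\by\in M\bar\otimes N$. If $\mathcal T\bx$ and $\mathcal T\by$ factor completely boundedly through operator spaces $X$ and $Y$, respectively, then $\mathcal T(\bx\by)$ factors completely boundedly through $X\otimes^{eh}Y$.
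\end{theorem}

If $X\otimes^hY$ is reflexive, it equals $X\otimes^{eh}Y$ (\cite[Lemma 1.2]{Run}). Hence \cite[Theorem 2.1 and Corollaries 2.2 and 2.3]{Run} hold without injectivity. The maps $\Delta$ and $m$ play the same role below as in \cite{Run}.

\begin{proof}
Write $\mathcal T\bx=S_1R_1$ and $\mathcal T\by=S_2R_2$. Put $M$ in standard form on a Hilbert space with orthonormal basis $(e_k)$. Each $f\in M_*$ is then a vector functional $\omega_{\xi,\eta}=\langle\,\cdot\,\xi,\eta\rangle$. Evaluation on elementary tensors shows that $\Delta f=\sum_k\omega_{e_k,\eta}\otimes\omega_{\xi,e_k}$. Hence
\[
m(S_1\otimes S_2)(R_1\otimes R_2)\Delta f=\sum_k(\omega_{e_k,\eta}\otimes\id)(\bx)\,(\omega_{\xi,e_k}\otimes\id)(\by)=(f\otimes\id)(\bx\by),
\]
and $(R_1\otimes R_2)\Delta$ maps $M_*$ into $X\otimes^{eh}Y$.
\end{proof}

Let $\mathcal W(M\bar\otimes N)$ be the set of those $\bx$ for which $\mathcal T\bx$ is weakly compact. The next result completes \cite[Corollary 2.4]{Run} and extends Daws' example.

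\begin{proposition}
$\mathcal W(M\bar\otimes N)$ is an algebra if and only if one of $M$ and $N$ is finite-dimensional or both are subhomogeneous.
\end{proposition}

\begin{proof}
Sufficiency is trivial in the first case and is \cite[Corollary 2.4]{Run} in the second. For necessity, we may suppose by symmetry that $M$ is infinite-dimensional and $N$ is not subhomogeneous. Choose non-zero orthogonal projections $e_n\in M$, and mutually orthogonal systems of matrix units $(e^k_{ij})_{i,j\le k}$ in $N$, one for each $k\in\mathbb N$. Set $x_n=\sum_{k\ge n}e^k_{n1}$ and $\bx=\sum_ne_n\otimes x_n$.

The $x_n$ have orthogonal ranges, so $\|(\mathcal T\bx)f\|^2\le\sum_n|f(e_n)|^2$ and $\mathcal T\bx$ is weakly compact. The image of the unit ball under $\mathcal T(\bx^*\bx)$ contains the projections $x_n^*x_n=\sum_{k\ge n}e^k_{11}$. These decrease to $0$, yet all their convex combinations have norm one. So they have no weak cluster point.
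\end{proof}

\section{Subgroups and quotients}

Let $G$ be a locally compact group with left regular representation $\lambda$. See \cite{Eym} or \cite{KL} for $A(G)$, $B(G)$, $B_r(G)=C^*_r(G)^*$, and the support of an operator. We write $C^*_\delta(G)$ for the closed linear span of $\lambda(G)$. For $b\in B(G)$, $\Phi\in\VN(G)^*$, and $T\in\VN(G)$, define
\[
\langle u,b\cdot T\rangle=\langle bu,T\rangle,\qquad\langle u,\Phi\cdot T\rangle=\langle\Phi,u\cdot T\rangle\qquad(u\in A(G)).
\]
Thus $b\cdot\lambda(f)=\lambda(bf)$ for $f\in L^1(G)$. By the theorems of Gantmacher and Grothendieck, each of the following is equivalent to $T\in\WAP(\hat G)$:
\begin{itemize}
\item[(W1)] $\langle\Phi,\Psi\cdot T\rangle=\langle\Psi,\Phi\cdot T\rangle$ for all $\Phi,\Psi\in\VN(G)^*$;
\item[(W2)] for bounded sequences $(u_n)$ and $(v_m)$ in $A(G)$, the two iterated limits of $\langle u_nv_m,T\rangle$ agree whenever both exist.
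\end{itemize}
Both $\AP(\hat G)$ and $\WAP(\hat G)$ are closed, self-adjoint $B(G)$-submodules, and both are stable under multiplication by $\lambda(g)$ on either side. Moreover, $C^*_\delta(G)\subset\AP(\hat G)$ and $C^*_r(G)\subset\WAP(\hat G)$ (\cite{DR}, \cite{Gra}).

Let $H$ be a closed subgroup of $G$. By Herz' theorem, restriction maps $A(G)$ onto $A(H)$. Its adjoint identifies $\VN(H)$ with the von Neumann algebra of operators supported in $H$ (see \cite{KL}). It follows at once that
\begin{equation}\label{sub}
\AP(\hat H)=\AP(\hat G)\cap\VN(H),\qquad\WAP(\hat H)=\WAP(\hat G)\cap\VN(H).
\end{equation}

Now let $K$ be a compact normal subgroup. We identify $A(G/K)$ with the $K$-invariant functions in $A(G)$ and define $E\colon A(G)\to A(G/K)$ by $(Eu)(g)=\int_Ku(gk)\,dk$. Then $E^*$ is an injective $^*$-homomorphism that preserves compactness of supports. The next lemma is needed only for non-metrizable groups.

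\begin{lemma}\label{quot}
Let $T\in\VN(G/K)$ have compact support. Then $T\in\WAP(\widehat{G/K})$ if and only if $E^*T\in\WAP(\hat G)$.
\end{lemma}

\begin{proof}
The ``if'' part is clear from (W2). Conversely, let $T\in\WAP(\widehat{G/K})$. For $\sigma\in\hat K$, let $z_\sigma$ be the $\sigma$-isotypic projection of $\lambda|_K$. For $u=\langle\lambda(\cdot)\xi,\eta\rangle$, put $P_\sigma u=\langle\lambda(\cdot)z_\sigma\xi,\eta\rangle$. Then $u=\sum_\sigma P_\sigma u$ and $\sum_\sigma\|P_\sigma u\|^2\le\|u\|^2$. For each $g$, the function $k\mapsto(P_\sigma u)(gk)$ is the orthogonal projection of $k\mapsto u(gk)$ onto the coefficient space $\mathcal E_\sigma$ of $\sigma$. By Schur orthogonality,
\[
\langle uv,E^*T\rangle=\sum_\sigma\beta_\sigma(P_\sigma u,P_{\bar\sigma}v),\qquad\text{where }\beta_\sigma(u,v)=\langle E((P_\sigma u)v),T\rangle.
\]
An $\ell^2$-direct sum of uniformly bounded weakly compact operators is weakly compact, because biduals commute with $\ell^2$-sums. So it suffices to show that each form $\beta_\sigma$ is weakly compact.

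Fix $g_0\in G$. The restrictions of $A(G)$ to $g_0K$ are dense in $C(g_0K)$. Hence there are $w_1,\dots,w_r\in P_\sigma A(G)$ such that the functions $k\mapsto w_i(g_0k)$ form a basis of $\mathcal E_\sigma$. The Gram matrix $[E(w_i\bar w_j)]$ is invertible near $g_0K$. By Wiener's lemma, its inverse agrees near $g_0K$ with a matrix $[c_{ij}]$ over $A(G/K)$. On a neighborhood of $g_0K$ independent of $u$ and $v$, we thus have
\[
E((P_\sigma u)v)=\sum_{i,j}c_{ij}\,E(u\bar w_i)\,E(w_jv).
\]
A partition of unity on $\supp T$ now expresses $\beta_\sigma$ as a finite sum of forms $(u,v)\mapsto\langle E(uw)E(w'v),c\cdot T\rangle$ with $c\in A(G/K)$. These are weakly compact.
\end{proof}

\section{Two almost periodic operators}

\begin{theorem}\label{ap}
Suppose that $G$ has a closed subgroup isomorphic to $\mathbb F_2$, $\SU(2)$, or $\SO(3)$. Then there is $T\in\AP(\hat G)$ with $T^*T\notin\WAP(\hat G)$.
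\end{theorem}

Completely bounded, weakly compact maps factor through reflexive operator spaces (see \cite[Section 1]{Run}). So the reflexivity of $X\otimes^hY$ in Runde's theorem cannot be weakened to that of $X$ and $Y$, not even for $M=N=\VN(\SU(2))$ and $\bx,\by$ in the range of the co-multiplication.

By (\ref{sub}), it is enough to treat $\SU(2)$, $\SO(3)$, and one subgroup of $\mathbb F_2$.

\begin{proof}[Proof for free groups]
Let $G$ be free on $a,t_1,t_2,\dots$, put $H=\langle a\rangle$, and identify $\VN(H)$ with $L^\infty(\mathbb T)$. We claim that
\begin{equation}\label{free}
\Big\|\sum_j\lambda(t_j)x_j\Big\|\le2\Big\|\sum_j|x_j|^2\Big\|_\infty^{1/2}
\end{equation}
for finite families in $\VN(H)$. The argument is the familiar one from \cite{HP}. Let $Q_j^\pm$ be the projection onto the span of the reduced words beginning with $t_j^{\pm1}$. Then $\lambda(t_j)=Q_j^+\lambda(t_j)+\lambda(t_j)Q_j^-$. The operators $Q_j^+\lambda(t_j)x_j$ have orthogonal ranges, so their sum has norm at most $\|\sum|x_j|^2\|_\infty^{1/2}$.

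The projections $\lambda(a^k)Q_j^-\lambda(a^{-k})$ are mutually orthogonal; let $R_j$ be their sum over $k\in\mathbb Z$. Then $Q_j^-x_j=Q_j^-x_jR_j$ and $\|Q_j^-x_j\|=\|x_j\|_2$. Hence $\|\sum\lambda(t_j)Q_j^-x_j\|\le(\sum\|x_j\|_2^2)^{1/2}$, and (\ref{free}) follows.

For $u\in A(G)$, define $u_j\in L^1(\mathbb T)$ by $\langle u,\lambda(t_j)x\rangle=\int xu_j$. The dual form of (\ref{free}) is $\int(\sum_j|u_j|^2)^{1/2}\le2\|u\|$. For finite $I\subset\mathbb N$ and $x\in L^\infty(\mathbb T)$, we obtain
\begin{equation}\label{small}
\Big|\Big\langle uv,\sum_{j\in I}\lambda(t_j)x\Big\rangle\Big|=\Big|\iint x(zw)\sum_{j\in I}u_j(z)v_j(w)\,dz\,dw\Big|\le4\|x\|\|u\|\|v\|.
\end{equation}

Choose disjoint sets $I_m\subset\mathbb N$ with $|I_m|=4^m$, and positive $x_m\in C(\mathbb T)$ of norm one supported in disjoint closed arcs. Put
\[
T=\sum_mT_m,\qquad T_m=2^{-m}\sum_{j\in I_m}\lambda(t_j)x_m.
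\]
The partial sums are bounded by (\ref{free}) and converge in $\ell^2(G)$, so the series converges strongly. Each $T_m$ lies in $C^*_\delta(G)$, and $\|u\cdot T_m\|\le2^{2-m}\|u\|$ by (\ref{small}). Hence $T\in\AP(\hat G)$.

On the other hand, $1_H\cdot(T^*T)=\sum_mx_m^2$, which is not almost everywhere equal to a continuous function. Since $1_H\in B(G)$ and $\WAP(\hat H)=C(\mathbb T)$, it follows from (\ref{sub}) that $T^*T\notin\WAP(\hat G)$.
\end{proof}

\begin{proof}[Proof for $\SU(2)$ and $\SO(3)$]
Let $\pi_r$ be the irreducible representation of spin $r$ and dimension $d_r=2r+1$. For $n\in\mathbb N$, let $\eta_n$ and $\xi_n$ be unit vectors for $\pi_n$ of highest weight and of weight zero, respectively. Put $S=\{4^m+2\cdot4^k:0\le k<m\}$. Define $T\in\VN(G)$ by $\pi_n(T)=\langle\,\cdot\,,\eta_n\rangle\xi_n$ for $n\in S$, and $\pi_r(T)=0$ otherwise.

The functions $h_n=\langle\pi_n(\cdot)\eta_n,\eta_n\rangle$ have norm one and satisfy $h_nh_l=h_{n+l}$, so $\langle h_nh_l,T^*T\rangle=1_S(n+l)$. For $n=4^m$ and $l=2\cdot4^k$, this is $1$ if $k<m$ and $0$ otherwise. By (W2), $T^*T\notin\WAP(\hat G)$.

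The function $\phi_n=\langle\pi_n(\cdot)\xi_n,\xi_n\rangle$ equals $P_n(\cos\theta)$, where $P_n$ is the Legendre polynomial and $\theta$ is the second Euler angle. Under Haar measure, $\cos\theta$ is uniformly distributed. Bernstein's inequality $|P_n(\cos\theta)|\le(n\sin\theta)^{-1/2}$ (\cite[Theorem 7.3.3]{Sze}) therefore gives $\|\phi_n\|_3\le Cd_n^{-1/2}$.

Let $r\ge s$, and let $u=\langle\pi_r(\cdot)\alpha,\alpha'\rangle$ and $v=\langle\pi_s(\cdot)\beta,\beta'\rangle$ with unit vectors. Put $u'=\langle\pi_r(\cdot)\alpha',\alpha'\rangle$ and $v'=\langle\pi_s(\cdot)\beta',\beta'\rangle$. The projection onto $\xi_n$ in $\VN(G)$ is $\lambda(d_n\phi_n)$, and $\pi_n$ occurs in $\pi_r\otimes\pi_s$ only if $|n-r|\le s$. By the Cauchy--Schwarz and H\"older inequalities,
\[
|\langle uv,T\rangle|^2\le\langle u'v',TT^*\rangle\le\sum_{n\in S,\ |n-r|\le s}d_n\|\phi_n\|_3\|u'\|_2\|v'\|_6.
\]
Here $d_n\le2d_r$, $\|u'\|_2=d_r^{-1/2}$, and $\|v'\|_6\le\|v'\|_2^{1/3}=d_s^{-1/6}$. The elements of $S$ have two non-zero binary digits, so the sum has $O(\log^2(2d_s))$ terms. Hence $|\langle uv,T\rangle|\to0$ uniformly as $\min(r,s)\to\infty$.

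Now $A(G)$ is the $\ell^1$-sum of the finite-dimensional coefficient spaces of the $\pi_r$, and their unit balls are the convex hulls of the functions just considered. So $(u,v)\mapsto\langle uv,T\rangle$ is a norm limit of forms of finite rank, and $T\in\AP(\hat G)$.
\end{proof}

\section{A construction near the identity}

Let $Q$ be the normal subgroup of those elements of $G$ whose centralizer is open.

\begin{theorem}\label{constr}
Let $G$ be second countable with $Q\ne G$, and let $V$ be a neighborhood of $e$. For $m\in\mathbb N$, let $\mu_m$ be a finitely supported probability measure whose atoms lie in distinct cosets of $Q$. Then there are $f_m\in C_c(G)$, vanishing off $(\supp\mu_m)V$, such that $T=\sum_m\lambda(f_m)$ converges strongly and:
\begin{enumerate}[\rm (a)]
\item the tails $R_n=\sum_{m\ge n}\lambda(f_m)$ satisfy
\[
\limsup_n\|b\cdot R_n\|\le2\limsup_m\|b\|_{L^2(\mu_m)}\qquad(b\in B(G));
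\]
\item $T^*T\notin\WAP(\hat G)$.
\end{enumerate}
\end{theorem}

The idea is to find operators $p_m$, concentrated ever closer to $e$, whose translates by the atoms of $\mu_m$ have nearly orthogonal ranges. Then $T$ is spread out according to the $\mu_m$, whereas $T^*T$ is concentrated at $e$.

The first lemma produces the $p_m$. It rests on a theorem of A.~Connes (\cite[Theorem 1.2.1]{Con}). Let $\theta$ be an automorphism of a countably decomposable von Neumann algebra that is properly outer, i.e., $zx=\theta(x)z$ for all $x$ only if $z=0$. Then, for each $\delta>0$, every non-zero projection majorizes a non-zero projection $q$ with $\|q\theta(q)\|\le\delta$.

\begin{lemma}\label{key}
Let $G$ be second countable, let $F\subset G\setminus Q$ and $X\subset C^*_r(G)$ be finite with $F\ne\emptyset$, let $W$ be a neighborhood of $e$, and let $\epsilon>0$. Then there is $\varphi\in C_c(G)$, vanishing off $W$, such that $p=\lambda(\varphi)$ has norm one and
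\[
\|p^*\lambda(g)p\|,\ \|xp\|,\ \|px\|\le\epsilon\qquad(g\in F,\ x\in X).
\]
\end{lemma}

\begin{proof}
Fix a decreasing base $(V_j)$ of relatively compact neighborhoods of $e$ and a free ultrafilter $\cU$ on $\mathbb N$. Let $G^\cU\supset G$ be the ultrapower of the abstract group $G$. Let $H$ be the subgroup of $G^\cU$ given by the sequences that tend to $e$ along $\cU$. We regard $H$ as a discrete group; it is normalized by $G$.

\emph{Step 1: If $g\notin Q$, then each $d\in gH$ has infinitely many conjugates under $H$.} Represent $d$ by $(d_n)$, so that $\lim_\cU d_n=g$. The centralizer of $g$ is closed and nowhere dense. Hence there are $k_{j,1},\dots,k_{j,j}\in V_j$ such that the elements $k_{j,s}xk_{j,s}^{-1}$, $1\le s\le j$, are distinct for $x=g$. They then remain distinct for all $x$ in a neighborhood $O_j$ of $g$; take $O_1=G$. Let $j(n)$ be the largest $j\le n$ with $d_n\in O_j$. Then $\lim_\cU j(n)=\infty$. For each $s$, the elements $k_{j(n),s}$ thus define some $h_s\in H$, and the $h_sdh_s^{-1}$ are distinct.

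\emph{Step 2: Proper outerness.} Conjugation by $g\in F$ induces an automorphism $\theta_g$ of $\VN(H)$. Suppose that $zx=\theta_g(x)z$ for all $x\in\VN(H)$. The Fourier coefficients of $z$ are square summable and constant on the sets
\[
\{g\,h(g^{-1}k)h^{-1}:h\in H\}\qquad(k\in H).
\]
These sets are infinite by Step 1, so $z=0$. Given $\delta>0$, repeated application of Connes' theorem yields a non-zero projection $q\in\VN(H)$ with $\|q\theta_g(q)\|\le\delta$ for all $g\in F$.

\emph{Step 3: Lifting $q$.} Let $\mathcal D$ be the $C^*$-ultrapower of $\VN(G)$ along $\cU$, and let $\rho\colon G^\cU\to\mathcal D$ be the unitary representation induced by $\lambda$. Let $\mathcal B$ be the $C^*$-algebra generated by $\rho(H)$. It is invariant under $\alpha_g=\operatorname{Ad}\rho(g)$ for $g\in G$.

Any weak$^*$ cluster point of the vector states of $|V_j|^{-1/2}1_{V_j}$ vanishes on $\lambda(G\setminus\{e\})$. Its ultrapower is a state of $\mathcal D$ that vanishes on $\rho(H\setminus\{e\})$. The GNS construction for this state on $\mathcal B$ gives a $^*$-homomorphism $\kappa\colon\mathcal B\to\VN(H)$ with weak$^*$ dense range and $\kappa\alpha_g=\theta_g\kappa$.

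By Kaplansky's density theorem, there is a net of positive contractions $a_i\in\mathcal B$ with $\kappa(a_i)\to q$ strongly. Put $z_i=\sum_{g\in F}a_i\alpha_g(a_i)^2a_i$. Then $\kappa(z_i)$ converges strongly to $\sum_gq\theta_g(q)q$, whose norm is at most $\gamma=|F|\delta^2$. Let $\chi\colon[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,\gamma]$, and equal to $0$ on $[2\gamma,\infty)$. The contractions $p_i=a_i\chi(z_i)$ satisfy $\kappa(p_i)\to q$ strongly, so $\|p_i\|\to1$. Moreover, for $g\in F$,
\[
\|p_i^*\rho(g)p_i\|^2=\|p_i^*\alpha_g(p_i)\|^2\le\|\chi(z_i)a_i\alpha_g(a_i)\|^2\le\|\chi(z_i)z_i\chi(z_i)\|\le2\gamma.
\]

Regard $x\in C^*_r(G)$ as a constant sequence. Translation is norm continuous on $C^*_r(G)$, so $\rho(h)x=x\rho(h)=x$ for $h\in H$. Hence $\rho(h)\mapsto1$ extends to a character $\varepsilon$ of $\mathcal B$, and $p_ix=xp_i=\varepsilon(p_i)x$. As $\varepsilon\alpha_g=\varepsilon$, we have $|\varepsilon(p_i)|^2=\varepsilon(p_i^*\alpha_g(p_i))\le\sqrt{2\gamma}$.

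\emph{Step 4: Return to $G$.} Take $\delta$ small, approximate a suitable $p_i$ by a linear combination of elements of $\rho(H)$, and pass to a suitable coordinate. After normalizing, we obtain a linear combination $p_0$ of translations by interior points of $W$ that has norm one and satisfies the required inequalities with $\epsilon/4$. As $\psi\in C_c(G)$ runs through probability densities with supports shrinking to $e$, we have $\|p_0\lambda(\psi)\|\to1$ and $\|\lambda(\psi)x-x\|\to0$ for $x\in X$. So $p=p_0\lambda(\psi)/\|p_0\lambda(\psi)\|$ eventually has all the stated properties.
\end{proof}

The second lemma is a uniform version of spectral synthesis at a point.

\begin{lemma}\label{local}
For each symmetric neighborhood $U$ of $e$, there is a neighborhood $W$ of $e$ with the following property. If $b=\langle\pi(\cdot)\xi,\eta\rangle\in B(G)$, $g\in G$, and $z=\lambda(\varphi)$ with $\varphi\in C_c(G)$ vanishing off $W$, then
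\[
\|b\cdot(\lambda(g)z)-b(g)\lambda(g)z\|\le4\omega\|\eta\|\|z\|,\qquad\text{where }\omega=\sup_{x\in U}\|\pi(x)\xi-\xi\|.
\]
\end{lemma}

\begin{proof}
Replacing $\eta$ by $\pi(g)^*\eta$, we may suppose that $g=e$. Choose a compact neighborhood $K$ and an open neighborhood $W$ of $e$ with $WK\subset U$ and $|WK|\le4|K|$. Put $\alpha=|K|^{-1/2}1_K$ and $\beta=|K|^{-1/2}1_{WK}$. Then $k=\langle\lambda(\cdot)\alpha,\beta\rangle$ equals $1$ on $W$.

The product $kb$ is the coefficient of $\lambda\otimes1$ given by the vectors $x\mapsto\alpha(x)\pi(x)^*\xi$ and $x\mapsto\beta(x)\pi(x)^*\eta$. Replacing the first vector by $\alpha\otimes\xi$ changes this coefficient by at most $2\omega\|\eta\|$ in norm. The result is $\langle\lambda(\cdot)\alpha,\beta\bar b\rangle$, which lies within $2\omega\|\eta\|$ of $b(e)k$. Hence $\|k(b-b(e))\|\le4\omega\|\eta\|$. It remains to note that $b\cdot z-b(e)z=(k(b-b(e)))\cdot z$.
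\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{constr}}]
Write $\mu_m=\sum_{i=1}^{n_m}c_{m,i}^2\delta_{g_{m,i}}$ with $c_{m,i}>0$, and put $\epsilon_m=4^{-m}(n_1+\dots+n_m)^{-1}$. Fix a dense sequence $(x_k)$ in $C^*_r(G)$ and an approximate identity $(\psi_k)$ for $L^1(G)$. Choose symmetric neighborhoods $U_m$ of $e$ with $\|\delta_x*\psi_k-\psi_k\|_1\le\epsilon_m$ for $x\in U_m$ and $k\le m$. Let $W_m\subset V$ correspond to $U_m$ as in Lemma \ref{local}.

By Lemma \ref{key}, we can choose $p_m=\lambda(\varphi_m)$ of norm one inductively, with $\varphi_m$ and $\varphi_m^**\varphi_m$ vanishing off $W_m$, so that the operators $y_{m,i}=\lambda(g_{m,i})p_m$ satisfy
\begin{equation}\label{orth}
\begin{aligned}
\|y_{m,j}^*y_{m,i}\|&\le\epsilon_m&&(i\ne j),\\
\|y_{k,j}^*y_{m,i}\|,\ \|p_mp_k^*\|&\le\epsilon_m&&(k<m),\\
\|p_mx_k\|&\le\epsilon_m&&(k\le m).
\end{aligned}
\end{equation}
(If $n_m=1$, let $F$ consist of any element of $G\setminus Q$.) Put $h_m=p_m^*p_m$.

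For $a_m=(a_{m,i})_i$ in the unit ball of $\ell^2_{n_m}$, let $Y_m=\sum_ia_{m,i}y_{m,i}$. By (\ref{orth}),
\begin{equation}\label{almost}
\big\|Y_m^*Y_m-\|a_m\|_2^2h_m\big\|\le4^{-m},\qquad\|Y_k^*Y_m\|,\ \|Y_mY_k^*\|\le4^{-m}\quad(k<m).
\end{equation}
For each $m$, the sums $\sum_k\|Y_k^*Y_m\|^{1/2}$ and $\sum_k\|Y_mY_k^*\|^{1/2}$ are thus at most $\sqrt{5/4}+m2^{-m}<2$. By the Cotlar--Stein lemma, $\sum_mY_m$ converges strongly and has norm at most $2$. By homogeneity, for any bounded family $(a_m)$,
\begin{equation}\label{CS}
\Big\|\sum_{m\ge n}Y_m\Big\|\le2\sup_{m\ge n}\|a_m\|_2.
\end{equation}
Define $f_m$ by $\lambda(f_m)=\sum_ic_{m,i}y_{m,i}$ for even $m$, and let $f_m=0$ for odd $m$. Then $T=\sum_m\lambda(f_m)$ converges strongly, and $\|R_n\|\le2$.

The functions $b=\langle\pi(\cdot)\pi(\psi_k)\xi,\eta\rangle$ form a dense subset $D$ of $B(G)$. For such $b$ and $m\ge k$, Lemma \ref{local} gives
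\begin{equation}\label{approx}
\|b\cdot y_{m,i}-b(g_{m,i})y_{m,i}\|,\ \|b\cdot h_m-b(e)h_m\|\le4\epsilon_m\|\xi\|\|\eta\|.
\end{equation}

(a) Let $b\in D$. Put $a_{m,i}=c_{m,i}b(g_{m,i})$ for even $m$ and $a_m=0$ for odd $m$, so that $\|a_m\|_2\le\|b\|_{L^2(\mu_m)}$. By (\ref{approx}), $\sum_m\|b\cdot\lambda(f_m)-Y_m\|<\infty$. So (a) follows from (\ref{CS}). Both sides of (a) depend continuously on $b$, so it holds on all of $B(G)$.

(b) By (\ref{almost}), the series $P=\sum_{m\text{ even}}h_m$ converges strongly, and $T^*T-P\in C^*_r(G)$. It therefore suffices to show that $P\notin\WAP(\hat G)$. By (\ref{approx}) and the density of $D$,
\begin{equation}\label{slow}
b\cdot P-b(e)P\in C^*_r(G)\qquad(b\in B(G)).
\end{equation}
Choose states $v_m\in A(G)$ with $\langle v_m,h_m\rangle\ge1-4^{-m}$. Writing $x=h_mx+(1-h_m)x$, we get
\[
|\langle v_m,x\rangle|\le\|p_mx\|+2^{-m}\|x\|\qquad(x\in\VN(G)).
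\]
By (\ref{orth}), it follows that $v_m\to0$ pointwise on $C^*_r(G)$. Applying the same inequality to the sum of the $h_k$ with $k\ne m$ even, we see that $\langle v_m,P\rangle$ tends to $1$ along the even integers and to $0$ along the odd ones. Now (\ref{slow}) yields
\[
\lim_n\lim_m\langle v_{2n}v_{2m+1},P\rangle=0\qquad\text{and}\qquad\lim_m\lim_n\langle v_{2n}v_{2m+1},P\rangle=1.
\]
So $P$ fails (W2).
\end{proof}

\section{Applications to Fourier algebras}

We can now prove the main result.

\begin{theorem}\label{main}
For a locally compact group $G$, the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $G$ has an open abelian subgroup;
\item the compactly supported elements of $\WAP(\hat G)$ form an algebra;
\item $T^*T\in\WAP(\hat G)$ for each compactly supported $T\in\WAP(\hat G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) is essentially due to Hu (\cite{Hu}). Let $H$ be open and abelian. The indicator functions of its cosets lie in $B(G)$. By (\ref{sub}), a compactly supported element of $\WAP(\hat G)$ is thus a finite sum of terms $\lambda(g)S$, and also a finite sum of terms $S\lambda(g)$, with $S\in\WAP(\hat H)$. As $\WAP(\hat H)$ is an algebra, (ii) follows.

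(ii) $\Rightarrow$ (iii) is trivial.

(iii) $\Rightarrow$ (i). Suppose that $G$ has no open abelian subgroup. We first treat the case where $G$ is second countable. Let $(V_j)$ be a neighborhood base at $e$. Then $Q$ is the union of the centralizers $C(V_j)$. None of these closed subgroups is open, since otherwise $C(V_j)\cap V_j$ would generate an open abelian subgroup. So $Q$ is meager.

Fix a non-empty, relatively compact, open set $O$, and give it normalized Haar measure. This measure is the weak limit of a sequence of finitely supported probability measures $\mu_m$ on $O$. Since $Q$ is meager, we can move the atoms of each $\mu_m$ slightly so that they lie in distinct cosets of $Q$. Apply Theorem \ref{constr} with a compact $V$. All $f_m$ vanish off the compact set $L=\overline OV$, so $T$ has compact support. Also, $T^*T\notin\WAP(\hat G)$.

We verify (W1) for $T$. Choose $w\in A(G)$ equal to $1$ on $L$. Given $\Psi\in\VN(G)^*$, let $b\in B_r(G)$ be its restriction to $C^*_r(G)$, and put $\Psi'=\Psi-bw$. Then $\Psi'$ annihilates $\lambda(f)$ whenever $f\in L^1(G)$ vanishes off $L$. By Theorem \ref{constr}(a),
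\[
|\langle\Psi',u\cdot T\rangle|=\lim_n|\langle\Psi',u\cdot R_n\rangle|\le2\|\Psi'\|\,\|u\|_{L^2(O)}\qquad(u\in A(G)).
\]
So $\Psi'\cdot T=\lambda(f)$ for some $f\in L^2(O)$. Consequently, $\langle\Phi',\Psi'\cdot T\rangle=0$ for all $\Phi,\Psi\in\VN(G)^*$. The identity in (W1) holds by definition when one of its arguments lies in $A(G)$. As $\Phi-\Phi'$ and $\Psi-\Psi'$ do, it holds in general. Thus $T\in\WAP(\hat G)$, and (iii) fails.

Now let $G$ be arbitrary. By (\ref{sub}), we may pass to an open subgroup and suppose that $G$ is compactly generated. By the Kakutani--Kodaira theorem (\cite[Theorem 8.7]{HR}), any countable intersection of neighborhoods of $e$ contains a compact normal subgroup with second countable quotient. Choose such subgroups $K_1\supset K_2\supset\cdots$ as follows. Given $K_n$, take a countable neighborhood base at the identity of $G/K_n$. In the preimage of each of its members, pick two non-commuting elements. Let $K_{n+1}$ avoid all the resulting commutators.

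Put $K=\bigcap_nK_n$. Then $G/K$ is the projective limit of the groups $G/K_n$. So it is second countable, and each neighborhood of its identity contains two non-commuting elements. By the first case, (iii) fails for $G/K$. By Lemma \ref{quot}, it fails for $G$.
\end{proof}

A different choice of the measures $\mu_m$ gives a second obstruction.

\begin{proposition}\label{amen}
Let $G$ be second countable, and suppose that $\WAP(\hat G)$ is an algebra. Then $Q$ is open, and $G/Q$ is amenable.
\end{proposition}

\begin{proof}
By Theorem \ref{main}, $G$ has an open abelian subgroup, and this lies in $Q$. Assume that $G/Q$ is not amenable. By Kesten's theorem, there are finitely supported probability measures $\bar\mu_m$ on $G/Q$ with $\|\lambda_{G/Q}(\bar\mu_m)\|\to0$. Lift them to measures $\mu_m$ on $G$ by means of a transversal. The Cauchy--Schwarz inequality on each coset shows that $\|\lambda(\mu_m)\|\le\|\lambda_{G/Q}(\bar\mu_m)\|$. Hence, for $b\in B_r(G)$,
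\[
\int|b|^2\,d\mu_m\le\|b\|\,\|\lambda(\bar b\mu_m)\|\le\|b\|^2\,\|\lambda(\mu_m)\|\to0.
\]
Let $T$ be as in Theorem \ref{constr}. By part (a), $b\cdot T=\sum_m\lambda(bf_m)$ converges in norm for each $b\in B_r(G)$, and in particular for each $b\in A(G)$. If $\Phi,\Psi\in\VN(G)^*$ restrict to $a,b\in B_r(G)$, it follows that $\Psi\cdot T=b\cdot T$ and $\langle\Phi,\Psi\cdot T\rangle=\sum_m\int abf_m$. This is symmetric in $\Phi$ and $\Psi$, so $T\in\WAP(\hat G)$. As $T^*T\notin\WAP(\hat G)$, we have a contradiction.
\end{proof}

\begin{corollary}\label{class}
Suppose that one of the following holds:
\begin{enumerate}[\rm (a)]
\item $G$ is amenable;
\item $G$ contains $\mathbb F_2$ as a closed subgroup;
\item $G$ is second countable, and $\VN(G)$ is injective.
\end{enumerate}
Then $\WAP(\hat G)$ is a $C^*$-algebra if and only if $G$ is amenable and has an open abelian subgroup.
\end{corollary}

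\begin{proof}
The ``if'' part is Hu's theorem (\cite{Hu}). Conversely, suppose that $\WAP(\hat G)$ is an algebra. By Theorem \ref{main}, $G$ has an open abelian subgroup $H$. This settles case (a), and Theorem \ref{ap} rules out case (b).

In case (c), let $L$ be generated by $H$ and finitely many elements of $Q$. As $L$ is open, $\VN(L)$ is the range of a conditional expectation on $\VN(G)$ and thus injective. The center of $L$ is open, so $L^\infty(L)$ has a conjugation invariant mean. By \cite{LP}, these two properties imply that $L$ is amenable. So $Q$, the directed union of these subgroups, is amenable. By Proposition \ref{amen}, $G$ is amenable too.
\end{proof}

\begin{remark}
For almost connected $G$, and so for all connected and all compact groups, Theorem \ref{main} and Hu's theorem show that $\WAP(\hat G)$ is a $C^*$-algebra if and only if $G$ has an abelian subgroup of finite index. For a discrete linear group, Corollary \ref{class} and the Tits alternative show that it is one if and only if $G$ is amenable.
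\end{remark}

For almost periodicity, the dividing line lies elsewhere. The positive part of the next result should be compared with \cite{Cho}, where $\AP(\hat G)=C^*_\delta(G)$ is proved for extensions of abelian groups by discrete amenable groups.

\begin{corollary}\label{conn}
Let $G$ be connected. Then $\AP(\hat G)$ is a $C^*$-algebra if and only if $G$ is solvable. In this case, $\AP(\hat G)=C^*_\delta(G)$.
\end{corollary}

\begin{proof}
We show that $\AP(\hat G)=C^*_\delta(G)$ for every solvable locally compact group, by induction on the length of the closed derived series. The trivial group is clear. Let $G'$ be the closed commutator subgroup, and let $T\in\AP(\hat G)$.

Since $G$ is amenable, $A(G)$ has an approximate identity bounded by one. For each character $\chi$ of $G$, the operator $\chi\cdot T$ therefore lies in the weak$^*$ closure of $\{u\cdot T:\|u\|\le1\}$, which is norm compact. So the characters act on the closed span of the orbit of $T$ as a strongly relatively compact abelian group of isometries. Hence $T$ lies in the closed span of joint eigenvectors $S\in\AP(\hat G)$.

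If $\chi\cdot S=cS$, then $\chi=c$ on $\supp S$. So each such $S$ is supported in a single coset $gG'$. By (\ref{sub}) and the induction hypothesis, $\lambda(g)^*S\in C^*_\delta(G')$. Thus $T\in C^*_\delta(G)$.

Conversely, let $G$ be connected, and suppose that $\AP(\hat G)$ is an algebra. A non-amenable connected group contains a closed copy of $\mathbb F_2$ (\cite[Theorem 3.8]{Pat}). A non-abelian compact connected group contains $\SU(2)$ or $\SO(3)$, by the structure theorem \cite[Theorem 9.24]{HM}. By Theorem \ref{ap}, $G$ is thus amenable, and all its compact connected subgroups are abelian.

Let $K$ be a compact normal subgroup such that $G/K$ is a Lie group. The identity component $K_0$ is abelian. The totally disconnected normal subgroup $K/K_0$ of $G/K_0$ is central. So $K$ is solvable. The Levi factor of the amenable Lie group $G/K$ is compact. It is the image of a compact connected subgroup of $G$, hence abelian, hence trivial. So $G$ is solvable.
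\end{proof}

Our results do not decide whether $\WAP(\hat G)$ is an algebra for every non-amenable group that has an open abelian subgroup and no closed copy of $\mathbb F_2$. The basic remaining case is the following.

\begin{question}
Is there a non-amenable discrete group $G$ for which $\WAP(\hat G)$ is a $C^*$-algebra?
\end{question}

An infinite discrete group with Arens regular Fourier algebra would be an example: it satisfies $\WAP(\hat G)=\VN(G)$, and it is non-amenable by \cite{For}. Whether such a group exists is open (\cite[Section 5]{LU}). Extending Corollary \ref{class} to all groups would thus settle that problem as well.

\begin{thebibliography}{99}
\small
\bibitem{Cho} C.~Chou, Almost periodic operators in $\VN(G)$. \emph{Trans. Amer. Math. Soc.} \textbf{317} (1990), 229--253.
\bibitem{Con} A.~Connes, Outer conjugacy classes of automorphisms of factors. \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{8} (1975), 383--419.
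\bibitem{Daw1} M.~Daws, Weakly almost periodic functionals on the measure algebra. \emph{Math. Z.} \textbf{265} (2010), 285--296.
\bibitem{Daw2} M.~Daws, Non-commutative separate continuity and weakly almost periodicity for Hopf von Neumann algebras. arXiv:1409.7302.
\bibitem{DR} C.~F. Dunkl and D.~E. Ramirez, Weakly almost periodic functionals on the Fourier algebra. \emph{Trans. Amer. Math. Soc.} \textbf{185} (1973), 501--514.
\bibitem{ER} E.~G. Effros and Z.-J. Ruan, Operator space tensor products and Hopf convolution algebras. \emph{J. Operator Theory} \textbf{50} (2003), 131--156.
\bibitem{Eym} P.~Eymard, L'alg\`ebre de Fourier d'un groupe localement compact. \emph{Bull. Soc. Math. France} \textbf{92} (1964), 181--236.
\bibitem{FKE} R.~Faal, A.~A. Khosravi, and H.~R. Ebrahimi Vishki, Noncommutative weak almost periodicity and left uniform continuity over locally compact quantum groups. arXiv:2611.07168.
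\bibitem{For} B.~Forrest, Arens regularity and discrete groups. \emph{Pacific J. Math.} \textbf{151} (1991), 217--227.
\bibitem{Gra} E.~E. Granirer, Weakly almost periodic and uniformly continuous functionals on the Fourier algebra of any locally compact group. \emph{Trans. Amer. Math. Soc.} \textbf{189} (1974), 371--382.
\bibitem{HP} U.~Haagerup and G.~Pisier, Bounded linear operators between $C^*$-algebras. \emph{Duke Math. J.} \textbf{71} (1993), 889--925.
\bibitem{HR} E.~Hewitt and K.~A. Ross, \emph{Abstract Harmonic Analysis}, I. Springer, 1963.
\bibitem{HM} K.~H. Hofmann and S.~A. Morris, \emph{The Structure of Compact Groups}. De Gruyter, 1998.
\bibitem{Hu} Z.~Hu, Open subgroups of $G$ and almost periodic functionals on $A(G)$. \emph{Proc. Amer. Math. Soc.} \textbf{128} (2000), 2473--2478.
\bibitem{KL} E.~Kaniuth and A.~T.-M. Lau, \emph{Fourier and Fourier--Stieltjes Algebras on Locally Compact Groups}. American Mathematical Society, 2018.
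\bibitem{LP} A.~T.-M. Lau and A.~L.~T. Paterson, Inner amenable locally compact groups. \emph{Trans. Amer. Math. Soc.} \textbf{325} (1991), 155--169.
\bibitem{LU} A.~T.-M. Lau and A.~\"Ulger, Small-2 sets are Riesz sets. arXiv:2606.30570.
\bibitem{Pat} A.~L.~T. Paterson, \emph{Amenability}. American Mathematical Society, 1988.
\bibitem{Run} V.~Runde, Factorization of completely bounded maps through reflexive operator spaces with applications to weak almost periodicity. arXiv:1104.3812.
\bibitem{Sze} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th edition. American Mathematical Society, 1975.
\end{thebibliography}
\end{document}
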